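# Exponentially small splitting in coupled double-well symplectic mappings: strong coupling and an integral formula for the Stokes constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotic formula for the exponentially small splitting of 1-dimensional stable and unstable sub-manifolds in coupled double-well mappings of dimension 4 and higher. We also prove that the full manifolds intersect transversally. No invariant plane is assumed. The formula covers the strongly coupled models left open by Hirata and Konishi, for positive coupling constant; there both the exponent and the prefactor change. The Stokes constant is expressed as a finite convolution integral, from which its positivity follows for weak and for strong coupling.

## 1 Introduction

A transversal homoclinic orbit forces a symplectic mapping to contain a horseshoe. For analytic mappings close to the identity such orbits are hard to detect. The splitting is exponentially small [1], and Melnikov's integral along the separatrix of the limit flow does not in general give its size.

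In two dimensions there is a rigorous theory, built on Lazutkin's inner equation [2]. It covers the standard mapping [3] and perturbed McMillan mappings [4]. Generalized standard mappings are the subject of [5] and of the recent preprint [6]. We have not had access to the full text of [6], and we claim no priority over it for models that reduce to a plane. Formulas of this kind contain a Stokes constant, which must separately be shown not to vanish. For some planar mappings this has been done using sign properties of the formal solution [7, 8].

In four dimensions, Gelfreich and Sharomov [9] treated a coupling that depends on $q_1-q_2$. Hirata and Konishi [10] introduced double-well mappings with coupling $\kappa\epsilon^\gamma q_1^{\alpha_1}q_2^{\alpha_2}$. They derived the splitting formally for $\alpha_1=\alpha_2=\gamma=2$ and estimated the Stokes constant numerically. They also found that a new scale appears when $\alpha_1+\alpha_2>\gamma+4$, and left this strongly coupled case open. With Nozaki they extended the formal analysis to a symmetric marginal coupling [11] and to weakly coupled chains [12]. In all the models solved in [9–12] the diagonal plane is invariant, so the exponentially small angle is that of a planar mapping.

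We consider the $2N$-dimensional mapping
$$p_{n+1}=p_n+\epsilon\,(q_n-f(q_n)),\qquad q_{n+1}=q_n+\epsilon p_{n+1},\tag{1}$$
$$f=\nabla U,\qquad U(q)=\tfrac12\sum_{j=1}^Nq_j^4+\mu J(q),\qquad \mu=\kappa\epsilon^\gamma .$$
Here $\kappa\ne0$ and $\gamma\in\mathbf N$ are fixed, and $J$ is a real polynomial of degree $A$ without constant or linear terms. Its part of degree $A$ is denoted $J_A$. Invariant curves are given by solutions of
$$\Delta_\epsilon^2q(t):=\epsilon^{-2}\{q(t+\epsilon)-2q(t)+q(t-\epsilon)\}=q-f(q),\tag{2}$$
with $p(t)=(q(t)-q(t-\epsilon))/\epsilon$.

Put $S=\operatorname{sech}t$ and $\mathbf 1=(1,\dots,1)$. We work near the separatrix $S\mathbf 1$ and assume that
$$\mathcal B(a)=\sum_{i<j}(a_i-a_j)^2\int\partial_i\partial_jJ(S\mathbf 1)\,S'^2dt\quad\text{is nondegenerate on }\sum_j a_j=0.\tag{3}$$
This holds for every monomial containing all the variables. We treat three cases.

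- **Weak:** $A<\gamma+4$ and $\gamma\ge2$.
- **Marginal:** $A=\gamma+4$ and $\gamma\ge2$.
- **Strong:** $A>\gamma+4$, $\kappa>0$, and $J=\prod q_j^{\alpha_j}$ with all $\alpha_j\ge1$ and $\max\alpha_j\ge3$. The last condition is automatic for $N=2$.

The following quantities are attached to each case.

| | $\beta$ | $\ell$ | $\sigma$ | $U_0$ | $c$ |
|---|---|---|---|---|---|
| weak | $1$ | $\epsilon$ | $\pi/2$ | $\frac12\sum q_j^4$ | $\mathbf 1$ |
| marginal | $1$ | $\epsilon$ | $\pi/2$ | $\frac12\sum q_j^4+\kappa J_A$ | $\mathbf 1$ |
| strong | $\frac2{A-2}$ | $\mu^{1/(A-4)}$ | section 3 | $J$ | section 3 |

We shall prove that the size of the splitting is governed by
$$\Xi=\epsilon^{-3}(\epsilon/\ell)^{2-2\beta}e^{-2\pi\sigma/\epsilon}.\tag{4}$$
In particular there are two transversal homoclinic orbits whose actions differ by $8\pi\Theta\,\Xi\,(1+o(1))$, whenever the integral $\Theta$ in (20) is nonzero. In the weak and strong cases $\Theta$ is always positive.

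The main idea is to take as the unperturbed problem equation (2) with all frequencies above $\pi/\epsilon$ removed. Relative to that problem, the first-order Melnikov term turns out to be asymptotically exact. A Fourier formulation on this band was used by Jenkinson and Weinstein [13] to obtain exponentially small upper bounds for the discrete nonlinear Schrödinger equation. The variational form of Melnikov's method that we use is standard [14].

The outline is as follows. We construct the outer solution (section 2) and analyze its singular points (section 3). We solve the band-limited equation (section 4) and pass to its inner limit (section 5). We then return to the mapping (section 6). The theorem is stated in section 7 and discussed in section 8.

## 2 The outer equation

Throughout, $\epsilon$ is small and constants $C$ do not depend on it. Vectors carry the Euclidean norm, and their powers are taken componentwise. We write $u(t)=\int\hat u(k)e^{ikt}dk$, so that products become convolutions. For a polynomial $F$, the symbol $F^*$ means $F$ with products replaced by convolutions.

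Let $L=-d^2/dt^2+1-6S^2$. The solutions of $Lu=0$ are spanned by $S'$ and the unbounded even function
$$v(t)=\tfrac32S-\tfrac12\cosh t+\tfrac32tS',\qquad v(0)=1 .$$
Hence $L$ is invertible on even square-integrable functions.

In the weak and marginal cases we simply put $Q=S\mathbf 1$. The rest of this section concerns the strong case, where $m:=A-4\ge2$ and $\mu=\ell^m$.

By the implicit function theorem, the *outer equation* $Q''=Q-f(Q)$ has a unique even homoclinic solution $Q$ near $S\mathbf 1$, analytic in $\mu$. As $\operatorname{Re}t\to\pm\infty$ it is a convergent power series in $e^{\mp t}$. Analytic dependence on $\mu$ therefore gives
$$|Q-S\mathbf 1|+|Q'-S'\mathbf 1|\le C\mu e^{-|\operatorname{Re}t|}\qquad(|\operatorname{Im}t|\le\pi/2,\ |t\mp i\pi/2|\ge1).\tag{5}$$

Near $i\pi/2$ put $y_\ell(x)=\ell\,Q(i\pi/2-i\ell x)$. Then
$$y_\ell''=2y_\ell^3+\nabla J(y_\ell)-\ell^2y_\ell.\tag{6}$$
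For $\ell=0$ we seek a solution $y=x^{-1}(\mathbf 1+F)$ with $F_j=\sum_{n\ge1}y_{j,n}x^{-mn}$. The coefficients are determined by
$$\sum_{n\ge1}[(mn+1)(mn+2)-6]\,y_{j,n}x^{-mn}=6F_j^2+2F_j^3+x^{-m}\partial_jJ(\mathbf 1+F),\tag{7}$$
and they are nonnegative. Replacing the bracket by 1 gives a majorant, which converges for large $|x|$ by the implicit function theorem. Let $x_*$ be the least number such that all the series converge for $|x|>x_*$.

**Lemma 1.** There is $R$ such that
$$\Big|y_\ell(x)-\frac{\ell\,\mathbf 1}{\sin\ell x}\Big|\le C|x|^{-1-m}\qquad(\operatorname{Re}x\ge0,\ R\le|x|\le1/\ell).\tag{8}$$
Moreover $y_\ell\to y$ locally uniformly in $\{\operatorname{Re}x>0,\ |x|>x_*\}$.

*Proof.* The function $\xi=Q-S\mathbf 1$ satisfies $L\xi=g:=6S\xi^2+2\xi^3+\mu\nabla J(Q)$. Put $d=|t-i\pi/2|$ and integrate inward along a ray from $d=1$. The equation $Lu=0$ has solutions of sizes $d^{-2}$ and $d^3$, so (5) and variation of constants give
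$$|\xi|\le Cd^{-2}\Big(\mu+\int_d^1s^3|g|\,ds\Big).$$
Suppose $C_0\ge1$ and $C_0^2R^{-m}\le1$. As long as $|\xi|\le C_0\mu d^{-1-m}$ and $d\ge R\ell$, we have $|g|\le C\mu d^{-3-m}$. Hence $|\xi|\le C'\mu d^{-1-m}$ with $C'$ independent of $C_0$. Choosing $C_0>C'$ and then $R$ proves (8).

By Montel's theorem, $y_\ell$ has limits on $\{\operatorname{Re}x>0,\ |x|>R\}$, and they solve (6) with $\ell=0$. For large real $x$, the difference $e$ between such a limit and $y$ satisfies $e=O(x^{-3})$ and $|e''|\le7x^{-2}|e|$. Two integrations give $\sup x^3|e|\le\frac7{12}\sup x^3|e|$, so $e=0$. Continuous dependence on initial data extends the convergence to $|x|>x_*$. ∎

## 3 The singular points of the outer solution

In the strong case, let $c$ be the solution with positive components of
$$\nabla J(c)=\beta(\beta+1)c .$$
It exists and is unique, because the equation says that $c_j^2$ is proportional to $\alpha_j$ and then fixes the factor. One finds
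$$D^2J(c)=\beta(\beta+1)\big(\sqrt{\alpha_i\alpha_j}-\delta_{ij}\big).$$
The eigenvalues are $(\beta+1)(\beta+2)$ along $c$ and $-\beta(\beta+1)$ on $c^\perp$.

Let $r$ be $x$ minus a constant. Put $\tau=-\log r$, $Y=r^\beta y_\ell$, $\nu_1=r^{2-2\beta}$ and $\nu_2=\ell^2r^2$. With a dot for $d/d\tau$, equation (6) becomes the autonomous system
$$\begin{gathered}\ddot Y+(2\beta+1)\dot Y+\beta(\beta+1)Y=\nabla J(Y)+2\nu_1Y^3-\nu_2Y,\\ \dot\nu_1=-(2-2\beta)\nu_1,\qquad\dot\nu_2=-2\nu_2 .\end{gathered}\tag{9}$$
The appendix proves that $x_*>0$, and that for $\ell=0$ and $r=x-x_*$ we have $(Y,\dot Y)\to(c,0)$ as $r\downarrow0$.

**Lemma 2.** In the strong case there are $r_1,\nu>0$ and real numbers $x_\ell\to x_*$ such that, uniformly for small $\ell$,
$$y_\ell(x_\ell+r)=r^{-\beta}\big(c+O(|r|^\nu)\big)\qquad(0<|r|\le r_1,\ |\arg r|\le3\pi/4).$$

*Proof.* Consider the equilibrium $(Y,\dot Y,\nu_1,\nu_2)=(c,0,0,0)$ of (9). Its exponents along $c$ are $1$ and $-2\beta-2$. On $c^\perp$ they solve $\lambda^2+(2\beta+1)\lambda+2\beta(\beta+1)=0$ and have negative real parts. Thus the equilibrium is hyperbolic, with the single unstable direction $(c,c,0,0)$.

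Fix $x_0>x_*$ close to $x_*$. Let $\Pi(r,\ell)$ be the point $(Y,\dot Y,\nu_1,\nu_2)$ formed from $y_\ell(x_0)$, $y_\ell'(x_0)$ and a trial value of $r$. The point $\Pi(x_0-x_*,0)$ lies on the local stable manifold. Also
$$r\partial_r\Pi=\big(\beta Y,\ \beta Y+(\beta+1)\dot Y,\ (2-2\beta)\nu_1,\ 2\nu_2\big)$$
is close to $\beta(c,c,0,0)$ there, and so is transversal to that manifold. By Lemma 1 there are $x_\ell\to x_*$ such that $\Pi(x_0-x_\ell,\ell)$ lies on it.

The corresponding orbits approach the equilibrium at a uniform exponential rate. Continuing them for imaginary time of modulus at most $3\pi/4$ multiplies small distances from the equilibrium by a bounded factor. ∎

In the strong case we now define
$$\sigma=\pi/2-\ell x_\ell .\tag{10}$$
Equivalently, $i\sigma$ is the first singular point of $Q$ on the positive imaginary axis. In all cases $\sigma\ge1$, and we put
$$\langle k\rangle=1+|k|,\qquad w(k)=(1+\ell|k|)^{\beta-1},\qquad E(k)=w(k)e^{-\sigma|k|}.$$

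**Lemma 3.** In all three cases $|\hat Q|\le CE$. As $\epsilon\to0$ and $k\to\infty$,
$$e^{\sigma k}\hat Q(k)\to\mathbf 1\ \ \text{if }\ell k\to0,\qquad(\ell k)^{1-\beta}e^{\sigma k}\hat Q(k)\to\frac c{\Gamma(\beta)}\ \ \text{if }\ell k\to\infty .$$
In the weak and marginal cases no condition on $\ell k$ is needed.

*Proof.* Since $\hat S=\frac12\operatorname{sech}(\pi k/2)$, only the strong case needs proof. For $k\ge0$,
$$\hat Q(k)=\hat S(k)\mathbf 1+\frac{e^{-\pi k/2}}{2\pi i}\int\Big(y_\ell(x)-\frac{\ell\,\mathbf 1}{\sin\ell x}\Big)e^{\ell kx}dx,$$
taken upward along $\operatorname{Re}x=\pi/2\ell$. Deform the path into the two segments $x_\ell+[0,r_1]e^{\pm i(\pi/2+\delta)}$, continued by vertical half-lines. For small fixed $\delta$, the points to the right of this path with $|x-x_\ell|\ge r_1/2$ stay a fixed distance outside the disc $|x|\le x_*$. So (5) and Lemmas 1 and 2 justify the deformation.

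The bracket is integrable along the new path, uniformly in $\ell$. This gives the bound for $\ell k\le1$. For $\ell k\ge1$, Hankel's formula gives
$$e^{\sigma k}\hat Q=\frac{c\,(\ell k)^{\beta-1}}{\Gamma(\beta)}+O\big((\ell k)^{\beta-1-\nu}+(\ell k)^{-1}\big),$$
because the half-lines and $\hat S$ contribute terms exponentially small in $\ell k$.

For $\ell k\to0$, use instead the line $\operatorname{Re}x=R'\ge R$. By (5) and (8) the integral is at most $Ce^{\ell kR'}(R'^{-m}+\mu)$, and $R'$ is arbitrary. ∎

## 4 The band-limited equation

Let $P$ be the Fourier projection onto $B=[-\pi/\epsilon,\pi/\epsilon]$. The operator $1-\Delta_\epsilon^2$ has the symbol $\omega=1+4\epsilon^{-2}\sin^2(\epsilon k/2)$. With $\omega_0=1+k^2$, we have on $B$
$$\omega\ge C^{-1}\langle k\rangle^2,\qquad0\le\omega_0-\omega\le\epsilon^2k^4/12 .$$

**Proposition 4.** The equation
$$\omega\hat\phi=1_B\,f^*(\hat\phi)\quad\text{on }B,\qquad\hat\phi=0\quad\text{outside }B,\tag{11}$$
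has a real even solution with
$$|\hat\phi|\le CE,\qquad|\hat\phi-\hat Q|\le C\epsilon^2\langle k\rangle^2E .$$
In particular $\phi\to S\mathbf 1$ in every Sobolev space $H^n$.

*Proof.* **Step 1: convolution bounds.** Put $b=\langle k\rangle w\ge1$. On the hyperplane $k_1+\dots+k_n=k$ put $z=\sum|k_i|-|k|$. Then
$$\int e^{-z/4}\prod_iw(k_i)\le C\,b(k)^{n-1}w(k).\tag{12}$$
Indeed, the largest $|k_i|$ is at least $|k|/n$, which gives the factor $w(k)$. Moreover $z\ge2\operatorname{dist}(k_i,[0,k])$ for every $i$. Hence each remaining integration gives at most $C(1+\int_0^{|k|}w)\le Cb$.

We also have
$$b^2=w^2\langle k\rangle^2,\qquad|\mu|b^{A-2}\le C\min(1,\ell\langle k\rangle)^2(1+\epsilon|k|)^\gamma\langle k\rangle^2.\tag{13}$$
In the strong case this follows from $\mu b^{A-2}=\langle k\rangle^2(\ell\langle k\rangle/(1+\ell|k|))^m$. In the other cases it follows from $A-4\le\gamma$ and $\gamma\ge2$.

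Let $K_Q=Df(Q)-Df(0)$ and $\Phi(k)=e^{\sigma|k|}|\hat K_Q(k)|$. By (12) and (13), $\Phi\le C\langle k\rangle(1+\epsilon|k|)^\gamma$. As $k\to\infty$ with $\epsilon k\to0$, we claim that
$$\Phi(k)/k\to6\ \ \text{if }\ell k\to0,\qquad\Phi(k)/k\to(\beta+1)(\beta+2)\ \ \text{if }\ell k\to\infty.\tag{14}$$
By (13), the coupling is negligible in the first limit and the quartic term in the second. In the remaining term substitute $k_i=k\theta_i$ and apply Lemma 3. The rescaled integrands are dominated by $C\prod e^{2\min(\theta_i,0)}$ and $C\prod|\theta_i|^{\beta-1}e^{2\min(\theta_i,0)}$, respectively. The limiting matrices are $6\,\mathrm{Id}$ and, by Dirichlet's integral with $\beta(A-2)=2$, $D^2J(c)$. This proves (14).

**Step 2: the weight.** For $h=\hat\phi-\hat Q$, equation (11) reads
$$h=g_0+Th+\mathcal N(h),\qquad g_0=1_B\omega^{-1}f^*(\hat Q)-\hat Q,\qquad Th=1_B\omega^{-1}\hat K_Q*h .$$
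Here $\mathcal N$ contains $1_B\omega^{-1}Df(0)h$ and the terms at least quadratic in $h$. The equation satisfied by $Q$, the bounds on $\omega$, and (12), (13) give $|g_0|\le C\epsilon^2\langle k\rangle^2E$ on all of $\mathbf R$.

Take $\Lambda\ge1$ with $\Lambda\epsilon\le1/8$. For even $h$ define
$$G(k)=\Lambda^{-2}\sinh^2(\Lambda\epsilon\langle k\rangle),\qquad\|h\|_G=\sup\frac{|h|}{GE}.$$
Until the end of step 4, constants do not depend on $\Lambda$. The ratio $G/\langle k\rangle^2$ increases with $|k|$ and is at least $\epsilon^2$, so $\|g_0\|_G\le C$. For $x,x'>0$ we have $\sinh(x+x')\le(1+x'/x)e^{x'}\sinh x$ and $\sinh x\sinh x'\le\sinh(x+x')$. Hence, for $z\ge0$,
$$G(|k|+z)\le Ce^{z/2}G(k),\qquad\prod_{i=1}^nG(k_i)\le C\Lambda^{2-2n}G\Big(\sum|k_i|\Big).\tag{15}$$

**Step 3: the linear problem.** We show that $h=g+Th$ has a unique solution and that $\|h\|_G\le C\|g\|_G$.

Viewed as an operator on $H^1$, $T$ converges in norm to $T_0=\omega_0^{-1}6S^2$. The operator $1-T_0=\omega_0^{-1}L$ is invertible on even functions, so $h$ exists. Since $GE\le C\epsilon^2e^{-|k|/2}$, we obtain $\|h\|_{L^2}\le C\epsilon^2\|g\|_G$, and then $\sup|h|\le C\epsilon^2\|g\|_G$. Outside $B$ we have $h=g$, so $\|h\|_G$ is finite. Put $H=|h|/(GE)$ and $M(k)=\sup_{[0,k]}H$. For each fixed $K$,
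$$M(K)\le C_K\|g\|_G.\tag{16}$$

Let $K\le k\le\pi/\epsilon$. By (15) and the bound on $\Phi$, the part of the convolution with $k'\notin[0,k]$ contributes at most $C\|h\|_G/k$ to $H(k)$. Therefore
$$H(k)\le H_0+\int_0^k\mathcal K(k,k')H(k')\,dk',\qquad\mathcal K=\frac{\Phi(k-k')\langle k'\rangle^2w(k')}{\omega(k)\langle k\rangle^2w(k)}\le\frac Ck,$$
where $H_0=\|g\|_G+C\|h\|_G/K$.

In the two limits of (14), $\int_0^k\mathcal K\,dk'$ tends to $1/2$ and to $(\beta+1)/(\beta+3)\le1/2$, respectively. Hence there are $\delta$ and $K_0$ such that this integral is at most $3/4$ when
$$k\ge K_0,\qquad\epsilon k\le\delta,\qquad\ell k\notin[\delta,1/\delta].$$
For $K\ge K_0$, the interval $[K,\pi/\epsilon]$ thus splits into at most four intervals $[k_0,k_1]$, each of one of two kinds.

- The integral is at most $3/4$ throughout. Then $M(k_1)\le M(k_0)+4H_0$.
- The ratio $k_1/k_0$ is bounded in terms of $\delta$. Then $\mathcal K\le C/k$ and Gronwall's inequality give $M(k_1)\le C(M(k_0)+H_0)$.

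So $\|h\|_G\le C(M(K)+H_0)$ with $C$ independent of $K$. Fix $K$ large enough to absorb the term $\|h\|_G/K$, and use (16).

**Step 4: the nonlinear problem.** By (12), (13) and (15), $\mathcal N$ has Lipschitz constant $O(\Lambda^{-2}+|\mu|)$ on any fixed ball of $\|\cdot\|_G$. For large fixed $\Lambda$, the map $h\mapsto(1-T)^{-1}(g_0+\mathcal N(h))$ is therefore a contraction of a fixed ball. With $\Lambda$ fixed we have $G\le C\epsilon^2\langle k\rangle^2$ on $B$, and the stated bounds follow. ∎

## 5 The inner equation and the Stokes constant

Put $\varpi=(\epsilon/\ell)^{1-\beta}$ and
$$V_\epsilon(\theta)=\varpi^{-1}e^{\sigma\theta/\epsilon}\hat\phi(\theta/\epsilon),\qquad U_\epsilon(q)=\varpi^{-2}\epsilon^4U(\varpi q/\epsilon).$$
In each case the coefficients of $U_\epsilon$ converge to those of $U_0$. Rescaling the convolutions gives
$$(\epsilon^2+4\sin^2\tfrac\theta2)V_\epsilon=(\nabla U_\epsilon)^*(V_\epsilon)\qquad(|\theta|\le\pi),\tag{17}$$
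$$\widehat{U(\phi)}(2\pi/\epsilon)=\Xi\;U_\epsilon^*(V_\epsilon)(2\pi).\tag{18}$$

The limit problem is
$$4\sin^2\tfrac\theta2\;V=(\nabla U_0)^*(V),\qquad V=\frac{c\,\theta^{\beta-1}}{\Gamma(\beta)}+O(\theta^{\beta+1})\qquad(0<\theta\le\pi),\tag{19}$$
with $V=0$ outside $(0,\pi]$. This is the Borel-transformed inner equation on the imaginary axis, as in [10, 15]. In those works the Stokes constant is read from the singularity at $\theta=2\pi$. Here the solution is needed only up to $\theta=\pi$. We define
$$\Theta=U_0^*(V)(2\pi).\tag{20}$$

**Proposition 5.** Problem (19) has a unique solution, and
$$\widehat{U(\phi)}(2\pi/\epsilon)=\Xi\,(\Theta+o(1)).$$
If the coefficients of $U_0$ are nonnegative, then $\Theta>0$. In the marginal case, with any $J_A$, $\Theta$ vanishes for at most a discrete set of $\kappa$.

*Proof.* Let $V^0=c\,\theta^{\beta-1}/\Gamma(\beta)$ on $(0,\pi]$ and $V^0=0$ elsewhere. By Lemma 3 and Proposition 4, $V_\epsilon$ is supported in $[-\pi,\pi]$, satisfies $|V_\epsilon|\le C|\theta|^{\beta-1}$, and tends to 0 for $\theta<0$. For $0<\theta\le\pi$,
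$$\limsup|V_\epsilon-V^0|\le C\theta^{\beta+1}.$$
The function $\prod|\theta_i|^{\beta-1}$ is integrable on bounded parts of a hyperplane $\sum\theta_i=\theta\ne0$. It dominates all the convolution integrands below.

Take two sequences $\epsilon_n,\epsilon_n'\to0$ and put $d(\theta)=\limsup|V_{\epsilon_n}-V_{\epsilon_n'}|$. Subtract the two equations (17). In each product, write every factor other than the difference as $V^0$ plus a remainder. The kernel $(D^2U_0)^*(V^0)(\theta)$ has norm at most $(\beta+1)(\beta+2)\theta+C\theta^3$. Terms containing a remainder give limiting kernels $O(\theta^3)$. Fatou's lemma yields
$$4\sin^2\tfrac\theta2\;d(\theta)\le[(\beta+1)(\beta+2)+C\theta^2]\int_0^\theta(\theta-\theta')\,d(\theta')\,d\theta'.$$
The finite number $\sup_{(0,\theta_0]}d/\theta^{\beta+1}$ is thus at most $\frac{\beta+1}{\beta+3}+C\theta_0^2$ times itself. So $d=0$ near $0$, and Gronwall's inequality gives $d=0$ on $(0,\pi]$.

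Hence $V_\epsilon$ converges pointwise to a solution of (19). The same inequality proves uniqueness. Dominated convergence in (18) gives the asymptotic formula.

The solution is continuous on $(0,\pi]$, and its components are positive near $0$. If $U_0$ has nonnegative coefficients, the right side of (19) would be positive at a first zero of a component. So all components are positive on $(0,\pi]$, and $\Theta>0$.

In the marginal case, the proofs of Proposition 4 and of the convergence above apply uniformly to complex $\kappa$ in any disc, and $V_\epsilon$ is holomorphic in $\kappa$. By Vitali's theorem $\Theta$ is entire in $\kappa$. It is positive at $\kappa=0$. ∎

## 6 Matching to the orbits of the mapping

Let $X$ be the space of $\mathbf R^N$-valued $L^2$ functions with spectrum in $B$. Write $\langle\cdot,\cdot\rangle$ for the $L^2$ product and put $(u,u_1)=\langle\omega u,u_1\rangle$. The resulting norm $\|\cdot\|$ is uniformly equivalent to the $H^1$ norm.

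By the sampling theorem, restriction to the lattice $s+\epsilon\mathbf Z$ identifies $X$ with the square-summable sequences, and $\langle u,u_1\rangle=\epsilon\sum_n(u\cdot u_1)(s+n\epsilon)$. Homoclinic orbits are the nonzero critical points of the action
$$\epsilon\sum_n\Big\{\frac{|q_{n+1}-q_n|^2}{2\epsilon^2}+\frac{|q_n|^2}2-U(q_n)\Big\}.$$
Put $\Omega=2\pi/\epsilon$. By Poisson summation, the action of the sequence $u(s+n\epsilon)$ is
$$\mathcal A_s(u)=\mathcal A(u)-\mathcal R_s(u),\qquad\mathcal A(u)=\tfrac12(u,u)-\int U(u)\,dt,$$
$$\mathcal R_s(u)=\int\rho_sU(u)\,dt,\qquad\rho_s(t)=2\sum_{n=1}^{\deg U}\cos n\Omega(t-s).$$
Equation (11) says that $\phi$ is a critical point of $\mathcal A$. Let $\mathcal H=D^2\mathcal A(\phi)$.

**The Hessian.** For $a\in\mathbf R^N$ put $\psi_a=(a_j\phi_j')_j$. Differentiating the equation for $\phi$ gives
$$\mathcal H(\psi_a,\zeta)=\mu\sum_{i,j}(a_i-a_j)\int\partial_i\partial_jJ(\phi)\,\phi_j'\zeta_i\,dt.\tag{21}$$
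Thus $\mathcal H(\psi_a,\cdot)=O(|\mu||a|)$ and $\mu^{-1}\mathcal H(\psi_a,\psi_a)\to\mathcal B(a)$.

Let $X_0$ be the $(\cdot,\cdot)$-orthogonal complement of all the $\psi_a$. The form $\mathcal H$ is represented by $1-P\omega^{-1}Df(\phi)$, which converges in norm on $H^1$ to $1-T_0$. The latter is self-adjoint and Fredholm with kernel $S'\mathbf R^N$, and $X_0$ is asymptotically orthogonal to this kernel. Together with (21), this shows that $\mathcal H$ restricted to $X_0$ has a uniformly bounded inverse.

Define
$$X_1=\Big\{\psi_a+\zeta:\ \sum a_j=0,\ \zeta\in X_0\Big\},\qquad\|\psi_a+\zeta\|_*^2=|\mu||a|^2+\|\zeta\|^2 .$$
Then $X=\mathbf R\phi'\oplus X_1$. In the norm $\|\cdot\|_*$ the off-diagonal blocks of $\mathcal H$ are $O(|\mu|^{1/2})$. By (3), $\mathcal H$ is uniformly invertible on $X_1$.

Let $\chi=\omega\psi_a$ with $a_j=1/(N\|\phi_j'\|^2)$. Then $\langle\chi,X_1\rangle=0$ and $\langle\chi,\phi'\rangle=1$. In $L^2$, $\chi$ converges to an odd function $\chi_0$ with $\int\chi_{0,j}S'dt=1/N$.

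**Proposition 6.** There is an analytic, $\epsilon$-periodic family $u_s\in\phi+X_1$, exponentially close to $\phi$, with $u_{-s}(t)=u_s(-t)$ and
$$D\mathcal A_s(u_s)=\lambda(s)\langle\chi,\cdot\rangle .$$
The function $\lambda$ is odd. Uniformly in real $s$, $\lambda$ and $W(s)=\mathcal A_s(u_s)$ satisfy
$$W(s)=\mathcal A(\phi)-4\pi\Xi\,(\Theta\cos\Omega s+o(1)),\tag{22}$$
$$\lambda(s)=4\pi\Omega\,\Xi\,(\Theta+o(1))\sin\Omega s.\tag{23}$$
If $\Theta\ne0$, then $s=0$ and $s=\epsilon/2$ give transversal homoclinic orbits.

*Proof.* Complexify $X$ and allow $|\operatorname{Im}s|\le\epsilon$. Then $\rho_s$ is bounded and has a primitive of size $O(\epsilon)$. Put
$$\eta=\varpi\epsilon^{-1}e^{-\sigma\Omega/2},\qquad\text{so that}\qquad\eta^2=\epsilon\,\Xi .$$

The derivative $D\mathcal R_s(\phi)$ is represented by $r_s=P(\rho_sf(\phi))$. The transform of $f(\phi)$ is supported in $|k|\le C/\epsilon$, and by (12) and (13) it is at most $C\langle k\rangle^2E$. For $k\in B$ and $n\ne0$ we have $|k-n\Omega|\ge\Omega-|k|\ge\pi/\epsilon$. Hence
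$$|\hat r_s(k)|\le C\varpi\epsilon^{-2}e^{-\sigma(\Omega-|k|)},\qquad\int_B\frac{|\hat r_s|^2}\omega\,dk\le C\eta^2 .$$
Also $|\langle r_s,\psi_a\rangle|\le C\epsilon^{-4}e^{-\sigma\Omega}|a|$. So the norm of $D\mathcal R_s(\phi)$ dual to $\|\cdot\|_*$ is $O(\eta)$.

Integration by parts gives $|D^2\mathcal R_s(\phi)(\xi,\zeta)|\le C\epsilon\|\xi\|\|\zeta\|$. If one argument is $\psi_a$, the bound is exponentially small, because the transform of $Df(\phi)\psi_a$ is $O(|a|e^{-|k|/2})$. Thus $D^2\mathcal R_s(\phi)=O(\epsilon)$ in $\|\cdot\|_*$ too. In that norm, third derivatives of $\mathcal A_s$ near $\phi$ are $O(|\mu|^{-3/2})$.

Since $\eta$ is exponentially small, the contraction principle gives a locally unique critical point $u_s$ of $\mathcal A_s$ on $\phi+X_1$. It is holomorphic in $s$ and satisfies $\|u_s-\phi\|_*\le C\eta$. Uniqueness gives the periodicity and the reflection symmetry. Moreover
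$$W(s)=\mathcal A_s(\phi)+O(\eta^2)=\mathcal A(\phi)-4\pi\sum_{n\ge1}\widehat{U(\phi)}(n\Omega)\cos n\Omega s+O(\epsilon\,\Xi).$$
The terms with $n\ge2$ are $O(\epsilon^{-3}e^{-2\sigma\Omega})$. Proposition 5 now gives (22), in the whole strip.

The remainder in (22) is even and $\epsilon$-periodic, so its derivative vanishes on $\frac\epsilon2\mathbf Z$. Its second derivative is $o(\Omega^2\Xi)$ by Cauchy's estimate. Hence $W'$ has the form stated in (23). From $\mathcal A_{s+\tau}(u)=\mathcal A_s(u(\cdot+\tau))$ we obtain
$$W'(s)=D\mathcal A_s(u_s)u_s'=\lambda(s)\langle\chi,u_s'\rangle=\lambda(s)(1+o(1)),$$
where $u_s'=\partial_tu_s$. This proves (23).

At $s=0$ and $s=\epsilon/2$ we have $\lambda=0$, so these values give homoclinic orbits. Since $u_s'\notin X_1$, the pair $(s,u)\in\mathbf R\times(\phi+X_1)$ is a local coordinate system on sequences. If $\Theta\ne0$, then $W''\ne0$ at both points, so the full Hessian is nondegenerate. A common tangent vector of the stable and unstable manifolds would generate a decaying solution of the linearized recurrence, which would lie in the kernel of this Hessian. The intersections are therefore transversal. ∎

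## 7 Results

**Theorem.** Consider (1) under (3), in the weak, marginal or strong case. Then $\Theta>0$ in the weak and strong cases. In the marginal case assume $\Theta\ne0$; this holds if $\kappa J_A$ has nonnegative coefficients, and in general outside a discrete set of $\kappa$.

Fix $t_0>0$. For all small $\epsilon$, equation (2) has a smooth solution $q^u$ parametrizing an invariant curve in the unstable manifold of the origin, and $q^s(t)=q^u(-t)$ parametrizes one in the stable manifold. They have the following properties as $\epsilon\to0$.

**(a)** Uniformly for $|t|\le t_0$, both tend to $S\mathbf 1$, and for every $j$
$$\boxed{\,q_j^u(t)-q_j^s(t)=\frac{8\pi^2\Theta}{N\epsilon^4}\Big(\frac\epsilon\ell\Big)^{2-2\beta}e^{-2\pi\sigma/\epsilon}\,\sin\frac{2\pi t}\epsilon\;\big(v(t)+o(1)\big).}$$

**(b)** The parameters $t\in\epsilon\mathbf Z$ and $t\in\epsilon(\mathbf Z+\frac12)$ give two homoclinic orbits. Along both, the $N$-dimensional stable and unstable manifolds intersect transversally. The action of the second minus that of the first is $8\pi\Theta\,\Xi\,(1+o(1))$.

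**(c)** At $t=0$ the two curves cross at the angle $16\pi^3|\Theta|\,\Xi\,(1+o(1))/(N\epsilon^2)$.

**(d)** In the strong case, with $x_*>0$ determined by (7),
$$\sigma=\frac\pi2-(x_*+o(1))(\kappa\epsilon^\gamma)^{1/(A-4)},\qquad\Big(\frac\epsilon\ell\Big)^{2-2\beta}=\Big(\frac{\epsilon^{A-4-\gamma}}\kappa\Big)^{2/(A-2)}.$$

*Proof.* The claims about $\Theta$ are Proposition 5, and (d) follows from (10) and Lemma 2.

To construct the curves, take a nonzero smooth function $\vartheta\ge0$ supported in $(t_0+1,t_0+2)$. Let $\vartheta_s$ be the function with spectrum in $B$ that agrees with $\vartheta$ on $s+\epsilon\mathbf Z$. Then $\vartheta_s\to\vartheta$ in $L^2$, uniformly in $s$. We solve the following equation for $(\zeta_s,a_s)\in X_0\times\mathbf R^N$:
$$\langle\chi,\cdot\rangle+\int_0^1D^2\mathcal A_s\big(u_s+\tau\lambda(s)\zeta_s\big)(\zeta_s,\cdot)\,d\tau=\langle\vartheta_sa_s,\cdot\rangle.\tag{24}$$
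On bounded sets, the integral differs from $\mathcal H(\zeta_s,\cdot)$ by a term with Lipschitz constant $O(\epsilon)$. The linear problem is uniformly invertible. Indeed, testing against the $\psi_a$ determines $a_s$, by (21) and $\int\vartheta S'\ne0$. Testing against $X_0$ then determines $\zeta_s$.

So (24) has a bounded solution, smooth and $\epsilon$-periodic in $s$. By the norm convergence used in section 6, $\zeta_s$ converges in $H^1$, uniformly in $s$, to a function $\zeta$ satisfying $L\zeta=-\chi_0$ for $t<t_0+1$.

Multiplying (24) by $\lambda(s)$ gives $D\mathcal A_s(u_s+\lambda\zeta_s)=\lambda\langle\vartheta_sa_s,\cdot\rangle$. Hence
$$q^u(t)=u_t(t)+\lambda(t)\zeta_t(t)$$
solves (2) for $t\le t_0+1$. It is square-summable on each lattice, so it lies on the unstable manifold. For larger $t$ we continue it by (2). Where $\lambda=0$ it coincides with the orbits of Proposition 6, and (b) follows from that proposition.

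Since $u_t(t)$ is even and $\lambda$ is odd,
$$q^u(t)-q^s(t)=\lambda(t)e_\epsilon(t),\qquad e_\epsilon(t)=\zeta_t(t)+\zeta_{-t}(-t)\to\zeta(t)+\zeta(-t).$$
Because $\chi_0$ is odd, the limit is an even solution of $Le=0$ on $|t|<t_0+1$. It therefore equals $2\zeta(0)v$. Integration by parts gives, for each component,
$$-\zeta_j(0)=\int_{-\infty}^0S'L\zeta_j\,dt=-\int_{-\infty}^0S'\chi_{0,j}\,dt=-\frac1{2N}.$$
Thus $e_\epsilon\to v\mathbf 1/N$, and (23) proves (a).

By (2), $\Delta_\epsilon^2e_\epsilon$ is bounded near $t=0$. So the difference quotients of $e_\epsilon$ converge to $v'\mathbf 1/N$. The tangent vectors of the two curves at $t=0$ therefore differ by $\lambda'(0)N^{-1}((\mathbf 1,0)+o(1))$. Both tend to $(0,-\mathbf 1)$, because the derivative of $u_t(t)-\phi(t)$ is exponentially small by the inequalities of Cauchy and Bernstein. This gives (c). ∎

**Weak coupling.** All components of $V$ equal the scalar solution of $2\sin^2(\theta/2)V=V*V*V$ with $V=1+O(\theta^2)$. Hence $\Theta=NI/2$, where
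$$I=\int_{\substack{0<\theta_1,\dots,\theta_4<\pi\\ \theta_1+\dots+\theta_4=2\pi}}V(\theta_1)V(\theta_2)V(\theta_3)V(\theta_4)\,d\theta_1d\theta_2d\theta_3 .$$
The amplitude in (a) is $4\pi^2I\epsilon^{-4}e^{-\pi^2/\epsilon}$. This confirms the dependence on $t$ and $\epsilon$ of the normal oscillation predicted in [10].

The angle is asymptotic to $8\pi^3I\epsilon^{-5}e^{-\pi^2/\epsilon}$. As a check, on which no proof depends, a rough evaluation by hand from $V=1+\theta^2/6+13\theta^4/864+\cdots$ gives $I\approx2.0\times10^2$. Then $8\pi^3I\approx5.0\times10^4$, in agreement with the planar value $5.00\times10^4$ quoted in [16]. The amplitude printed in [10] is about half of ours in modulus, apparently because the two conjugate singular points are averaged there rather than added.

**Strong coupling.** For $N=2$ and $\alpha_1=\alpha_2$ we have $y_j'^2=y_j^4+y_j^A$. Therefore, with $m=A-4$,
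$$x_*=\int_0^\infty\frac{1-(1+y^m)^{-1/2}}{y^2}\,dy=\frac{\Gamma(1-\frac1m)\,\Gamma(\frac12+\frac1m)}{\sqrt\pi}.$$
For example, let $J=q_1^3q_2^3$ and $\gamma=1$. Then $Q_j^2=2/(1+\sqrt{1+4\mu}\cosh2t)$, so $\sigma=\frac\pi2-\frac12\arctan(2\sqrt\mu)$ and
$$\Xi\sim\kappa^{-1/2}\epsilon^{-5/2}\exp\Big(-\frac{\pi^2}\epsilon+2\pi\sqrt{\frac\kappa\epsilon}\Big).$$
For $\alpha_1\ne\alpha_2$ the diagonal plane is not invariant. The theorem applies unchanged, with $x_*$ given by the series (7).

## 8 Summary and discussions

We have proved a splitting formula and full transversality for weak, marginal and strong coupling, in any dimension and without an invariant plane. The threshold $A=\gamma+4$ found in [10] is sharp. Below it, the leading term does not depend on the coupling. At the threshold, only the Stokes constant changes. Above it, $\ell/\epsilon$ grows like a power of $1/\epsilon$, and the splitting is multiplied by $\exp\{(2\pi x_*+o(1))\ell/\epsilon\}$, which exceeds every power of $1/\epsilon$.

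The first-order term is exact for the following reason. It integrates over a region of rescaled frequencies of size one. The gradient that controls the second-order term is concentrated in a layer of width $\epsilon$ at the edge of the band, and this gives $\eta^2=\epsilon\,\Xi$.

Two parts of the family of [10] are not covered. One consists of the finitely many monomials with $\gamma=1$ and $A\le5$. The other is strong coupling with $\kappa<0$. In that case, if some $\alpha_j$ is odd, the reflection $q_j\to-q_j$ makes the theorem apply to the reflected separatrix. We have not estimated the rates of the $o(1)$ terms.

## Appendix A: The blow-up of $y$

We prove the two facts stated after (9). On $(x_*,\infty)$ each $y_j$ is positive and decreasing, and
$$y_j'^2=y_j^4+2e_j,\qquad e_j=\int_x^\infty\partial_jJ(y)\,|y_j'|\,dx'\ge0,\qquad\sum_je_j=J(y).\tag{25}$$
Hence $(1/y_j)'\ge1$. For any $x_1>x_*$ this gives $x_*\ge x_1-1/y_j(x_1)$. The right side is positive because $y_j(x_1)>1/x_1$. So $x_*>0$.

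By Pringsheim's theorem, $x_*$ is a singular point of $y$. Put $z_j=y_j^2$ and $Z=\sum z_j$. Then $Z\to\infty$ as $r=x-x_*\downarrow0$, since a bounded solution could be continued.

**All components grow at the same rate.** From (25),
$$6z_j^2+2\alpha_jJ\le z_j''\le6z_j^2+(2\alpha_j+4)J.\tag{26}$$
Suppose $\alpha_i\ge3$ and $\alpha_j=1$. Then $(z_i-z_j)''\ge6(z_i^2-z_j^2)$. By (7), $z_i-z_j$ is positive and decreasing for large $x$, so it remains so on $(x_*,\infty)$. The largest component of $y$ therefore always has an exponent of at least 2.

Put $\Psi(x)=\int_x^\infty(x'-x)J\,dx'$. Then (26) gives $z_j\ge2\Psi$, and hence
$$\Psi''=J\ge C^{-1}Z\Psi^{1/\beta},\qquad Z\le C\Psi+6\int_r^\infty r'Z^2dr'.\tag{27}$$

We claim that $\int_0^1rZ\,dr<\infty$. If $\Psi$ is bounded, then $\int_0^1rJ\,dr<\infty$, and the first inequality in (27) proves the claim.

Suppose instead that $\Psi\to\infty$. On $(x_*,x]$ we have $\Psi''\ge C^{-1}Z(x)\Psi^{1/\beta}$. Multiplying by $|\Psi'|$ and integrating twice, as in the Keller–Osserman argument, gives
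$$r^2Z\Psi^{1/\beta-1}\le C .$$
Thus $r^2Z\to0$, and $\Psi\le Cr^{-2\beta}$ because $Z\ge2\Psi$. Choose $r_0$ such that $6r^2Z\le\beta$ for $r\le r_0$. Then (27) gives
$$Z\le Cr^{-2\beta}+\beta\int_r^{r_0}Z\,\frac{dr'}{r'} .$$
On each interval $[r,r_0]$, the supremum of $r^{2\beta}Z$ is therefore at most $C$ plus half of itself. So $Z\le Cr^{-2\beta}$, and the claim follows.

Gronwall's inequality in (27), with the integrable coefficient $6rZ$, now gives $Z\le C\Psi$ for $r\le1$. Thus all the $z_j$ are comparable to $\Psi$, and $\Psi''$ is comparable to $\Psi^{A/2}$. Integration shows that $\Psi$ is comparable to $r^{-2\beta}$. Consequently $Y=r^\beta y$ stays in a compact subset of the open positive orthant as $r\downarrow0$. By (25), $\dot Y$ is bounded.

**Convergence.** Along (9) with $\nu_2=0$,
$$\frac d{d\tau}\Big\{\tfrac12|\dot Y|^2+\tfrac12\beta(\beta+1)|Y|^2-J(Y)\Big\}=-(2\beta+1)|\dot Y|^2+O(e^{-\tau}).$$
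Hence $\int^\infty|\dot Y|^2d\tau<\infty$. The higher derivatives of $Y$ are bounded by (9), so $\dot Y\to0$ and $\ddot Y\to0$. Every limit point of $Y$ is then a positive solution of $\nabla J(Y)=\beta(\beta+1)Y$. Therefore $Y\to c$. ∎
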